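\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\FFp}{\overline{\mathbb F}_p}
\newcommand{\QQp}{\overline{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Vbar}{\overline V_{k,a,\varepsilon}}
\newcommand{\Tbar}{\overline\Theta}
\newcommand{\ebar}{\overline\eta}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

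\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Reductions of crystabelline representations of small slope]
{On the reductions of crystabelline representations of small slope: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arsovski proved that a two-dimensional crystabelline representation with wildly
ramified character and normalized slope in $(0,\frac{p-1}{2})\setminus\ZZ$ has
irreducible reduction outside an explicit region of half-integral slope, and he
gave a list of candidates for the reduction. We give a short proof of this
theorem, which moreover decides which candidate occurs. The proof shows that one
vector in the associated representation of $\GL_2(\QQ_p)$ generates a single
Serre weight modulo~$p$, because a certain beta integral is a $p$-adic unit.
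\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, integers $n,k\ge2$, and a character
$\varepsilon:\ZZ_p^\times\to\QQp^\times$ of conductor $p^n$. Put
\[
\tau=\varepsilon(1+p)-1,
\]
and let $v$ be the valuation on $\QQp$ with $v(\tau)=1$. Thus
$v(p)=(p-1)p^{n-2}\ge p-1$. For $a\in\QQp$ with $0<v(a)<v(p^{k-1})$ there is an
irreducible two-dimensional crystabelline representation $V_{k,a,\varepsilon}$
of $G_{\QQ_p}$, recalled in section~\ref{secCrys}. We call $v(a)$ its slope, we
put $\nu=\lceil v(a)\rceil$, and we write $\Vbar$ for its semisimplified
reduction. A conjecture recorded by Buzzard and Gee
\cite[conjecture~4.2.1]{BG16} links the reducibility of $\Vbar$ to the
integrality of $v(a)$. Arsovski \cite{Ars17} studied this question for
$v(a)<\frac{p-1}{2}$. Our purpose is to prove a sharper form of his main theorem
by a much shorter argument.

\subsection{The main theorem}
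Let $\kappa$ be an integer such that the character
$\chi(z)=z^{k-2}\varepsilon(z)$ of $\ZZ_p^\times$ reduces to $z\mapsto z^\kappa$.
Write $\overline{m}$ for the representative in $\{1,\dots,p-1\}$ of an integer
$m$ modulo $p-1$. With the usual notation for modulo~$p$ Galois representations
(see section~\ref{secCrys}), put
\[
\Irr_m=\ind(\omega_2^{\overline{\kappa-2m+1}})\otimes\omega^m,\qquad
\gamma=\frac{\tau^{2\nu-1}}{\nu!\,(\nu-1)!},\qquad
\mathscr D_\nu=\{x\in\QQp\mid v(x^2-\gamma)\ge2\nu-\tfrac12\}.
\]

\begin{theorem}\label{main}
If $v(a)\in(0,\frac{p-1}{2})\setminus\ZZ$ then
\[
\Vbar\cong
\begin{cases}
\mu_\lambda\omega^\nu\oplus\mu_{\lambda^{-1}}\omega^\nu
 &\text{if }\overline\kappa=2\nu-1\text{ and }a\in\mathscr D_\nu,\\
\Irr_\nu&\text{if }\nu\le\overline\kappa\le2\nu-2,\\
\Irr_{\kappa-\nu+1}&\text{otherwise,}
\end{cases}
\]
where $\lambda+\lambda^{-1}$ is the reduction of
$\dfrac{(-\tau)^{\nu-1}(\gamma-a^2)}{(\nu-1)!\,a^3}$.
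\end{theorem}

Theorem~1 of \cite{Ars17} is the following consequence.

\begin{corollary}\label{cor}
Suppose that $v(a)\in(0,\frac{p-1}{2})\setminus\ZZ$. Let $W$ be the reducible
representation in theorem~\ref{main} if $\overline\kappa=2\nu-1$ and
$a\in\mathscr D_\nu$, and let $W=\Irr_\kappa$ otherwise. Then $\Vbar$ occurs in
the list obtained from
\[
W,\ \Irr_{\kappa-1},\ \dots,\ \Irr_{\kappa-\nu+1}
\]
by deleting each entry $\Irr_m$ with $\overline m\in\{1,\dots,\nu-1\}$.
\end{corollary}

\begin{proof}
In the second case of theorem~\ref{main} we have $\nu\equiv\kappa-j$ with
$0\le j\le\nu-2$, and the index $\nu$ is not deleted. The index $\kappa-\nu+1$
is deleted only when $\nu\le\overline\kappa\le2\nu-2$, so it is not deleted in
the third case.
\end{proof}

Two points in the printed statement of \cite[theorem~1]{Ars17} need comment.
First, the reducible representation appears there with $\omega^{2\nu-1}$ in
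place of $\omega^\nu$. For $\nu>1$ this is a misprint: the determinant must be
$\omega^{\kappa+1}=\omega^{2\nu}$, and the proof in \cite{Ars17} uses the weight
$\Sym^{p-2}\otimes\det^\nu$, which gives $\omega^\nu$. Second, the deletion is
written there as a difference of sets. It has to be read as a condition on
indices, as it is in the proof in \cite[section~12]{Ars17}, because
$\Irr_m\cong\Irr_{\kappa-m}$ for every $m$.

\subsection{Relation to earlier work}
The question comes from the slopes of modular forms near the boundary of weight
space; see \cite{BK05,LWX17}. For $p\ge11$, the slopes of the crystabelline lifts
of a reducible and very generic residual representation are now known through
the ghost conjecture \cite{LTXZ,An26}. That hypothesis excludes the reducible
representations in theorem~\ref{main}. For crystalline representations the
analogous problem is treated in \cite{BG09,BG13,Ars21,BGV26}. The irreducible
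cases of theorem~\ref{main} follow the pattern that Bhattacharya, Ghate, and
Vangala find for crystalline weights in good congruence classes
\cite[theorem~1.1]{BGV26}. None of these results is used below.

Like \cite{Ars17}, we follow the method of Breuil \cite{Bre03b} and Buzzard--Gee
\cite{BG09,BG13}, and compute on the $\GL_2(\QQ_p)$ side of the local Langlands
correspondence. The results we quote are stated in sections~\ref{secCrys}
and~\ref{secLL}, and \cite{Ars17} relies on them too. Lemma~\ref{recognize} is an
argument from \cite{BG09,BG13}. Lemmas~\ref{lower} and~\ref{fourier} are
versions of Arsovski's expansions in \cite[section~11]{Ars17}, which we prove
directly. The carry in the addition of Teichm\"uller lifts also appears in his
work, where it is used to prove the Hecke relation of proposition~\ref{prop2}.

The main new step is proposition~\ref{prop1}. Arsovski filters an induced
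representation by $p^{n-1}(p-1)$ principal series of $\GL_2(\FF_p)$, and
eliminates their factors case by case with binomial determinants. We consider
only the module generated by one vector $\ebar$. Two degree bounds force $\ebar$
to be a monomial in any irreducible quotient, and the carry leaves only one
possible monomial. The Hecke relation then follows from one polynomial identity,
for all $\nu$ at once. The argument is the same for every $k$, so it needs no
passage to large weight by local constancy.

\section{Crystabelline representations}\label{secCrys}

From now on $v(a)\in(0,\frac{p-1}{2})\setminus\ZZ$, so that
$\nu-1<v(a)<\nu\le\frac{p-1}{2}$. Let $L/\QQ_p$ be a sufficiently large finite
extension, with ring of integers $\OO$ and maximal ideal $\mm$. Let
$F=\QQ_p(\zeta_{p^n})$, and regard $\varepsilon$ as a character of
$\Gal(F/\QQ_p)$. Let $D=Le_1\oplus Le_2$, with
\[
\varphi(e_1)=a^{-1}p^{k-1}e_1,\quad\varphi(e_2)=ae_2,\quad
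g(e_1)=\varepsilon(g)^{-1}e_1,\quad g(e_2)=e_2
\]
for $g\in\Gal(F/\QQ_p)$. The filtration on $F\otimes_{\QQ_p}D$ has jumps $0$ and
$k-1$, and $\mathrm{Fil}^{k-1}$ is a Galois stable line in general position with
respect to $e_1$ and $e_2$. Then $V_{k,a,\varepsilon}$ is the absolutely
irreducible representation with
$D_{\mathrm{cris}}(V_{k,a,\varepsilon}^*|_{G_F})=D$; see
\cite[section~2.4]{BB10}.

We normalize class field theory so that $p$ corresponds to a geometric
Frobenius. We write $\mu_x$ for the unramified character with $\mu_x(p)=x$ and
$\omega$ for the modulo~$p$ cyclotomic character, and we set $\varepsilon(p)=1$.
For $0\le r\le p-1$, the irreducible representation $\ind(\omega_2^{r+1})$ has
determinant $\omega^{r+1}$ and restricts to
$\omega_2^{r+1}\oplus\omega_2^{p(r+1)}$ on inertia.

\section{The local Langlands correspondence}\label{secLL}

Let $G=\GL_2(\QQ_p)$ and $K=\GL_2(\ZZ_p)$, let $B$ be the upper triangular
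subgroup of $G$, and let $Z$ be the center. Let $\mathscr C\subset\ZZ_p$ be the
set of the $p$ Teichm\"uller lifts. Sums over $b$, $c$, $d$, or $z$ run over
$\mathscr C$, or over $\FF_p$ when we work in characteristic $p$, and $0^0=1$.
Put
\[
u(b)=\mat1b01,\quad l(c)=\mat10c1,\quad t=\mat p001,\quad w=\mat0110,\quad
N=\sum_bu(b),\quad U=Nt.
\]
Matrices act on functions of two variables by
$\mat{g_1}{g_2}{g_3}{g_4}f(X,Y)=f(g_1X+g_3Y,g_2X+g_4Y)$, and $\Sym^r$ is the
space of homogeneous polynomials of degree $r$.

\subsection{The modulo $p$ correspondence}
Berger and Breuil attach to $V_{k,a,\varepsilon}$ the irreducible locally
algebraic representation
\[
\Pi=\Sym^{k-2}(L^2)\otimes\Ind_B^G(\mu_{a^{-1}}\otimes\varepsilon\mu_{ap^{2-k}}),
\]
where the induction is smooth and unnormalized. The smooth factor is isomorphic,
by the standard intertwining operator, to the representation
$\Ind_B^G(\varepsilon\mu_{ap^{1-k}}\otimes\mu_{pa^{-1}})$ used in \cite{Ars17}.
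The element $p\in Z$ acts trivially on $\Pi$.

For $0\le r\le p-1$, $\lambda\in\FFp$, and smooth characters
$\psi,\psi_1,\psi_2:\QQ_p^\times\to\FFp^\times$, put
\[
\pi(r,\lambda,\psi)=\bigl(\ind_{KZ}^G\Sym^r(\FFp^2)/(T-\lambda)\bigr)\otimes(\psi\circ\det),
\qquad
\PS(\psi_1,\psi_2)=\Ind_B^G(\psi_1\otimes\psi_2\omega^{-1}).
\]
Here $p\in Z$ acts trivially on $\Sym^r$, and $T$ is the usual Hecke operator.
For $r>0$ it is the $G$-endomorphism with $T[1,X^r]=U[1,X^r]$, where $[1,X^r]$
is the function supported on $KZ$ with value $X^r$ at $1$. We use the following
results of Barthel--Livn\'e \cite{BL94} and Breuil \cite{Bre03a}.
\begin{itemize}
\item All of these representations are admissible and of finite length.
\item $\pi(r,0,\psi)$ is irreducible and is not a factor of any
$\PS(\psi_1,\psi_2)$.
\item If $\lambda\ne0$ then $\pi(r,\lambda,\psi)^{\rm ss}\cong
\PS(\psi\mu_{\lambda^{-1}},\psi\mu_\lambda\omega^{r+1})^{\rm ss}$.
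\item $\PS(\psi_1,\psi_2)$ has exactly one infinite-dimensional factor, and this
factor determines the ordered pair $(\psi_1,\psi_2)$.
\end{itemize}

\begin{theorem}[Berger--Breuil \cite{BB10}, Berger {\cite[th\'eor\`eme~A]{Ber10}}]
\label{berger}
Let $\Theta$ be a non-zero finitely generated $\OO[G]$-submodule of $\Pi$. Then
$\Theta$ spans $\Pi$ and contains no $L$-line, and
$\Tbar=\Theta\otimes_\OO\FFp$ is smooth and of finite length. We have
$\Vbar\cong\ind(\omega_2^{r+1})\otimes\psi$ if and only if
$\Tbar\cong\pi(r,0,\psi)$. If $\Vbar\cong\psi_1\oplus\psi_2$ then
$\Tbar^{\rm ss}\cong(\PS(\psi_1,\psi_2)\oplus\PS(\psi_2,\psi_1))^{\rm ss}$.
\end{theorem}

\begin{lemma}\label{recognize}
Suppose that $\Tbar$ is generated by a $K$-subrepresentation
$\sigma=\Sym^r(\FFp^2)\otimes\det^m$ with $0\le r\le p-2$.
\begin{enumerate}
\item If $r<p-2$, or if $r=p-2$ and $UX^r=0$ in $\Tbar$, then
$\Vbar\cong\ind(\omega_2^{r+1})\otimes\omega^m$.
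\item If $r=p-2$ and $(U^2-\phi U+1)X^r=0$ in $\Tbar$ with $\phi\in\FFp$, then
$\Vbar\cong\mu_\lambda\omega^m\oplus\mu_{\lambda^{-1}}\omega^m$ with
$\lambda+\lambda^{-1}=\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Hom_G(\ind_{KZ}^G\sigma,\Tbar)$ is finite-dimensional by
admissibility. So the surjection $\ind_{KZ}^G\sigma\to\Tbar$ is killed by $f(T)$
for some non-zero polynomial $f$. When $r=p-2$ we take $f=T$ in (1) and
$f=T^2-\phi T+1$ in (2). Every factor of $\Tbar$ is then a factor of
$\pi(r,\lambda,\omega^m)$ for a root $\lambda$ of $f$.

If $\Vbar$ is irreducible, it follows that $f(0)=0$ and
$\Tbar\cong\pi(r,0,\omega^m)$. If $\Vbar\cong\psi_1\oplus\psi_2$, then both
$(\psi_1,\psi_2)$ and $(\psi_2,\psi_1)$ have the form
$(\omega^m\mu_{\lambda^{-1}},\omega^{m+r+1}\mu_\lambda)$ for non-zero roots
$\lambda$ of $f$. Restricting to $\ZZ_p^\times$ then gives $r=p-2$. Both parts
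follow.
\end{proof}

\subsection{A generator of the lattice}
A function $f$ in the smooth factor of $\Pi$ that is supported on $BwB$ is
determined by the function $f_0(x)=f(wu(x))$ on $\QQ_p$, and $f_0$ can be any
locally constant function with compact support. In these terms
\[
(u(b)f)_0(x)=f_0(x+b),\qquad
(\diag(e,e')f)_0(x)=(\varepsilon\mu_{ap^{2-k}})(e)\,\mu_{a^{-1}}(e')\,f_0(xe'/e).
\]
Let $\eta=X^{k-2}\otimes f$, where $f_0$ is the characteristic function of
$p\ZZ_p$. These formulas give
\begin{equation}\label{eta}
tN\eta=a\eta,\qquad
\mat eb0{e'}\eta=\chi(e)\eta\quad\text{for }e,e'\in\ZZ_p^\times,\ b\in p\ZZ_p.
\end{equation}
From now on $\Theta=\OO[G]\eta$. By theorem~\ref{berger}, $\Theta$ is the unit
ball of a $G$-invariant norm $\|\cdot\|$ on $\Pi$ with values in $|L|$. If $c$
is close to $0$ then $l(c)$ fixes $f$, so
$l(c)\eta-\eta=((X+cY)^{k-2}-X^{k-2})\otimes f$. Hence there is a constant $A$
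such that
\begin{equation}\label{lipschitz}
\|l(c)\eta-\eta\|\le A|c|\quad\text{for all sufficiently small }c\in\ZZ_p.
\end{equation}

\section{Notation}

For $e\in L^\times$, we write $O(e)$ for a vector or scalar of norm at most
$|e|$, and $o(e)$ for one of norm strictly less than $|e|$. For $f,f'\in\Pi$ we
write
\[
f\equiv f'\quad\Longleftrightarrow\quad f-f'=o(\tau).
\]
This relation is preserved by $\OO[G]$. The image of $f\in\Theta$ in $\Tbar$ is
denoted by $\overline f$; it is zero if and only if $f=o(1)$. The remaining
notation is collected in the following table, where $0\le i,j\le p-1$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l}
$I,\ J$ & $I=\nu-1$ and $J=p-1-\nu$, so that $I+J=p-2$ and $J\ge1$.\\
$x_i,\ y_j$ & $x_i=\sum_bb^iu(b)\eta$ and $y_j=\sum_cc^jl(c)\eta$.\\
$C_i$ & $C_i=-(-\tau)^i/i!$, so that $v(C_i)=i$.\\
$\theta$ & $\theta=\chi(1+p)^{-1}=1-\tau+O(\tau^2)$.\\
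$h(z)$ & for $z\in\mathscr C$, the element of $\ZZ_p$ with $1+z+ph(z)\in\mathscr C$.\\
$S_j$ & $S_j=\sum_{c\ne0}\sum_dc^jh(cd)\,u(d)l(c)\in\ZZ_p[K]$.
\end{tabular}
\end{center}

\section{Combinatorial identities}

For an integer $e\ge0$, the sum $\sum_bb^e$ equals $p$ if $e=0$, equals $p-1$ if
$e$ is a positive multiple of $p-1$, and vanishes otherwise. A function $f$ from
$\FF_p$ to an $\FF_p$-vector space is given by a unique polynomial of degree at
most $p-1$, whose degree we call the degree of $f$. Therefore
\begin{equation}\label{coefficient}
-\sum_bb^if(b)\text{ is the coefficient of }b^{p-1-i}\text{ in }f,
\quad\text{for }0\le i\le p-2.
\end{equation}

\begin{lemma}\label{beta}
If $i,j\ge0$ and $i+j\le p-2$, then in $\Sym^{i+j}(\FFp^2)$, and in any twist of
it, we have
\[
S_j(X^iY^j)=(-1)^j\frac{i!\,j!}{(i+j+1)!}\,X^{i+j}\ne0.
\]
\end{lemma}

\begin{proof}
The Teichm\"uller lift of $1+z$ is congruent to $(1+z)^p$ modulo $p^2$, so
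$h(z)=\sum_{s=1}^{p-1}(-1)^{s-1}z^s/s$ in $\FF_p$. By \eqref{coefficient}, for
$0\le e\le p-2$ we have
\[
\sum_zh(z)z^e=\frac{(-1)^{e+1}}{e+1}=\int_0^{-1}z^e\,dz\quad\text{in }\FF_p.
\]
The substitution $z=cd$ gives
\[
S_j(X^iY^j)=\sum_zh(z)\sum_{c\ne0}((1+z)X+cY)^i(zX+cY)^j.
\]
As $i+j\le p-2$, only the constant term in $c$ survives the inner sum. So the
right side is $X^{i+j}$ times
$-\int_0^{-1}(1+z)^iz^j\,dz=(-1)^j\int_0^1(1-z)^iz^j\,dz$, and the last integral
is Euler's beta integral.
\end{proof}

\section{Series expansions}

In this section we prove three lemmas about the translates of $\eta$ by $K$.

\begin{lemma}\label{lower}
We have $l(c)\eta\equiv\eta$ for $c\in p\ZZ_p$, and
\[
l(c)\eta\equiv a^{-1}t\sum_b\theta^{bc}u(b)\eta\quad\text{for }c\in\ZZ_p.
\]
\end{lemma}

\begin{proof}
Since $p=O(\tau^{p-1})$, taking successive $p$th powers shows that
$\chi=1+O(\tau^{1+s(p-1)})$ on $1+p^{s+1}\ZZ_p$ for $s\ge0$. For $c\in\ZZ_p$ and
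$e_b=1+pbc$ we have
\[
l(c)\,t\,u(b)=t\,u(b/e_b)\,l(pce_b)\diag(e_b^{-1},e_b).
\]
By \eqref{eta} we have $\eta=a^{-1}tN\eta$ and $u(b/e_b)\eta=u(b)\eta$, so
\begin{equation}\label{recursion}
l(c)\eta=a^{-1}t\sum_b\chi(e_b)^{-1}
\Bigl(u(b)\eta+u(b/e_b)\bigl(l(pce_b)\eta-\eta\bigr)\Bigr).
\end{equation}
Let $m_s=\sup_{c\in p^s\ZZ_p}\|l(c)\eta-\eta\|$. Subtracting
$\eta=a^{-1}tN\eta$ from \eqref{recursion} gives
\[
m_s\le|a|^{-1}\max\bigl(|\tau|^{1+s(p-1)},\,m_{s+1}\bigr).
\]
We iterate this inequality. Since $|\tau^{p-1}/a|<1$, and since
$|a|^{-s}m_{s+1}\to0$ by \eqref{lipschitz}, we get
$m_1\le|\tau^p/a|<|\tau|$. This is the first claim. Next,
$e_b\in(1+p)^{bc}(1+p^2\ZZ_p)$, so $\chi(e_b)^{-1}=\theta^{bc}+O(\tau^p)$. Hence
\eqref{recursion} gives the second claim with error $O(\tau^p/a^2)$, which is
$o(\tau)$ because $2v(a)<p-1$.
\end{proof}

By lemma~\ref{lower}, equation~\eqref{eta}, and the Iwahori decomposition, the
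kernel of $K\to\GL_2(\FF_p)$ fixes $\eta$ modulo $\tau\Theta$. Thus
\begin{equation}\label{levelone}
\text{for }g\in K,\text{ the class of }g\eta\text{ in }\Theta/\tau\Theta
\text{ depends only on }g\bmod p.
\end{equation}

\begin{lemma}\label{fourier}
We have $y_0\equiv0$, and
\[
x_i\equiv\frac{a}{C_i}\,t^{-1}y_{p-1-i}\quad(0\le i\le\nu-1),\qquad
y_{p-1-i}\equiv\frac{C_i}{a}\,t\,x_i\quad(\nu\le i\le p-2).
\]
In particular $x_I$ and $y_J$ are $o(1)$, while $x_i\equiv0$ for $i<I$ and
$y_j\equiv0$ for $j<J$.
\end{lemma}

\begin{proof}
Lemma~\ref{lower} gives $y_{p-1-i}\equiv a^{-1}t\sum_bg_i(b)u(b)\eta$, where
\[
g_i(b)=\sum_cc^{p-1-i}\theta^{bc}
=\sum_{s\ge0}(\theta-1)^s\sum_cc^{p-1-i}\binom{bc}{s}.
\]
We estimate this sum as in Stickelberger's congruence. If $i=p-1$, the term
$s=0$ equals $p$ and the terms $1\le s\le p-2$ vanish. So
$g_{p-1}(b)=O(\tau^{p-1})$, and $y_0\equiv0$ because $p-1-v(a)>1$. It follows
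that $y_{p-1}=y_0-\eta\equiv-\eta$. As $x_0=at^{-1}\eta$ and $C_0=-1$, this
proves the case $i=0$.

Let $1\le i\le p-2$. Then $g_i(0)=0$, and rescaling $c$ gives
$g_i(b)=b^ig_i(1)$. In $g_i(1)$ the terms $s<i$ vanish and the term $s=i$ equals
$(p-1)(\theta-1)^i/i!$. Therefore
\[
y_{p-1-i}\equiv a^{-1}g_i(1)\,t\,x_i,\qquad g_i(1)=C_i(1+O(\tau)).
\]
If $i\ge\nu$ then $C_i/a=o(1)$, so we may replace $g_i(1)$ by $C_i$. If $i<\nu$
then $a/C_i=o(1)$, so we may multiply by $ag_i(1)^{-1}t^{-1}$ and then make the
same replacement. The last assertion follows from $\nu-1<v(a)<\nu$.
\end{proof}

The identity $u(-1/c)l(c)=w\,u(-c)\diag(c,-1/c)$ gives
\begin{equation}\label{bruhat}
u(-1/c)\,l(c)\eta=c^\kappa\,w\,u(-c)\eta\quad\text{for }c\in\mathscr C\setminus\{0\}.
\end{equation}

\begin{lemma}\label{carry}
Let $0\le i,j\le p-2$, with $i-j$ congruent to $\kappa$ modulo $p-1$. Then
\[
\tau S_j\eta\equiv(-1)^iNw\,x_i-Ny_j+\delta_{j0}\,x_0,
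\]
where $\delta$ is the Kronecker symbol.
\end{lemma}

\begin{proof}
Let $c\in\mathscr C\setminus\{0\}$. For $s\in\ZZ_p$ and $e=1+ps$ we have
$u(ps/c)\,l(c)=l(c/e)\mat e{ps/c}0{1/e}$. So \eqref{eta} and lemma~\ref{lower}
give
\[
u(ps/c)\,l(c)\eta=\chi(e)\,l(c/e)\eta\equiv(1+\tau s)\,l(c)\eta.
\]
As $d$ runs over $\mathscr C$, so does $c^{-1}(1+cd+ph(cd))$. Hence
$Nu(-1/c)=\sum_du(d)\,u(ph(cd)/c)$, and applying $N$ to \eqref{bruhat} gives
\[
Nl(c)\eta+\tau\sum_dh(cd)\,u(d)l(c)\eta\equiv c^\kappa Nw\,u(-c)\eta.
\]
We multiply by $c^j$ and sum over $c\ne0$ to get
\[
N(y_j-\delta_{j0}\eta)+\tau S_j\eta\equiv(-1)^iNw(x_i-\delta_{i0}\eta).
\]
Finally $N\eta=x_0$, and $Nw\eta=wy_0\equiv0$ by lemma~\ref{fourier}.
\end{proof}

\section{Proof of theorem~\ref{main}}

Consider the integer pairs $(i,j)\in[0,I]\times[0,J]$ with $i=I$ or $j=J$. On
these pairs $i-j$ takes each of the $p-1$ values $-J,\dots,I$ exactly once. Let
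$(i_0,j_0)$ be the one for which $i_0-j_0$ is congruent to $\kappa$ modulo
$p-1$. If $\nu\le\overline\kappa\le2\nu-1$ then
$(i_0,j_0)=(\overline\kappa-\nu,J)$, and otherwise $i_0=I$.

Let $M=\FFp[K]\ebar\subseteq\Tbar$. It generates $\Tbar$, so it is non-zero, and
by \eqref{levelone} it is a representation of $\GL_2(\FF_p)$. We deduce
theorem~\ref{main} from two propositions.

\begin{proposition}\label{prop1}
There is an isomorphism $M\cong\Sym^{i_0+j_0}(\FFp^2)\otimes\det^{-j_0}$ that
sends $\ebar$ to $X^{i_0}Y^{j_0}$.
\end{proposition}

\begin{proposition}\label{prop2}
Suppose that $\overline\kappa=2\nu-1$, and put $\Phi=-C_{\nu-1}/a-a/C_\nu$. Then
the vector $X^{p-2}\in M$ is killed by $U^2-\overline\Phi\,U+1$ if $\Phi\in\OO$,
and by $U$ if $\Phi\notin\OO$.
\end{proposition}

\begin{proof}[Proof that propositions~\ref{prop1} and~\ref{prop2} imply theorem~\ref{main}]
Put $r=i_0+j_0$ and $m=-j_0$. Then $r+1=\overline{\kappa-2m+1}$, so
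$\ind(\omega_2^{r+1})\otimes\omega^m=\Irr_m$. Modulo $p-1$, the index $m$ is
$\nu$ if $j_0=J$, and it is $\kappa-\nu+1$ if $i_0=I$. If
$\overline\kappa\ne2\nu-1$ then $r<p-2$, and lemma~\ref{recognize} gives the
theorem.

Suppose that $\overline\kappa=2\nu-1$, so that $(i_0,j_0)=(I,J)$. Since
$C_\nu C_{\nu-1}=-\gamma$, we have $\Phi=(\gamma-a^2)/(aC_\nu)$. So $\Phi\in\OO$
if and only if $v(\gamma-a^2)\ge v(a)+\nu$. Both $v(\gamma)=2\nu-1$ and $v(a^2)$
are less than $v(a)+\nu$, so this inequality forces $v(a)=\nu-\frac12$. The
condition $a\in\mathscr D_\nu$ also forces $v(a)=\nu-\frac12$, and therefore
$\Phi\in\OO$ if and only if $a\in\mathscr D_\nu$. In that case
$\gamma/a^2\in1+\mm$, so $\overline\Phi$ is the reduction of
\[
\frac{\gamma}{a^2}\,\Phi=\frac{(-\tau)^{\nu-1}(\gamma-a^2)}{(\nu-1)!\,a^3}.
\]
Proposition~\ref{prop2} and lemma~\ref{recognize} now give the theorem.
\end{proof}

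\section{Proof of proposition~\ref{prop1}}

Let $H_{s,m}$ be the space of functions $\FF_p^2\setminus\{0\}\to\FFp$ that are
homogeneous of degree $s$, twisted by $\det^m$. We recall three standard facts
about $\GL_2(\FF_p)$. The $H_{s,m}$ are the representations induced from the
characters of a Borel subgroup. Each has dimension $p+1$ and length two. The
irreducible representations are the subspaces
$\Sym^s(\FFp^2)\otimes\det^m\subset H_{s,m}$ with $0\le s\le p-1$.

\smallskip
\emph{Claim.} If $M\to H_{s,m}$ is a non-zero homomorphism, then the image $f$ of
$\ebar$ is a non-zero multiple of $X^{i_0}Y^{j_0}$, and $m$ is congruent to
$-j_0$ modulo $p-1$.

\smallskip
\emph{Proof of the claim.}
By lemma~\ref{fourier}, $\overline x_i=0$ for $i\le I$ and $\overline y_j=0$ for
$j\le J$. By \eqref{coefficient} this means that
\begin{equation}\label{degrees}
b\mapsto u(b)\ebar\text{ has degree at most }J,\qquad
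c\mapsto l(c)\ebar\text{ has degree at most }I.
\end{equation}
Hence $f(1,b)=(u(b)f)(1,0)$ has degree at most $J$, and $f(c,1)=(l(c)f)(0,1)$
has degree at most $I$. By \eqref{eta}, for $e\in\FF_p^\times$ we have
\[
f(1,eb)=e^{-m}f(1,b),\qquad f(ec,1)=e^{\kappa-m}f(c,1).
\]
As $I,J\le p-2$, both polynomials are multiples of monomials. The multiple is
$f(1,1)$ in both cases, and it is non-zero because $f\ne0$. After scaling, we
have $f(1,b)=b^j$ and $f(c,1)=c^i$, where $0\le i\le I$ and $0\le j\le J$, and
where $j$ and $i$ are congruent to $-m$ and $\kappa-m$ modulo $p-1$. Comparing
central characters shows that $s$ is congruent to $\kappa-2m$, hence to $i+j$.
So $f=X^iY^j$, and $i-j$ is congruent to $\kappa$.

Suppose that $i<I$ and $j<J$. Then $x_i\equiv y_j\equiv x_0\equiv0$ by
lemma~\ref{fourier}. Lemma~\ref{carry} gives $\tau S_j\eta=o(\tau)$, that is,
$S_j\ebar=0$. So $S_j(X^iY^j)=0$, contrary to lemma~\ref{beta}. Therefore
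$(i,j)=(i_0,j_0)$, which proves the claim.

\smallskip
It remains to show that $M$ is irreducible, for then the claim applies to an
embedding of $M$ in some $H_{s,m}$. Suppose that $i_0=I$, and let $q\in M$ be
the coefficient of $c^I$ in $l(c)\ebar$. It is an eigenvector for the diagonal
torus, and by \eqref{degrees} it is fixed by every $l(c)$. By the claim, its
image in any irreducible quotient of $M$ is a non-zero multiple of
$Y^{i_0+j_0}$. So $q$ generates $M$, and by Frobenius reciprocity $M$ is a
quotient of some $H_{s,m}$. If $j_0=J$, the coefficient of $b^J$ in $u(b)\ebar$
leads to the same conclusion. By the claim, the image of any homomorphism
$M\to H_{s,m}$ has dimension at most $i_0+j_0+1\le p-1$, so
$M\not\cong H_{s,m}$. Thus $M$ is a non-zero proper quotient of a representation
of length two, and it is irreducible.\qed

\section{Proof of proposition~\ref{prop2}}

Here $(i_0,j_0)=(I,J)$. We identify $M$ with
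$\Sym^{p-2}(\FFp^2)\otimes\det^\nu$ so that $\ebar=X^IY^J$. Put
\[
\xi=-x_\nu,\qquad\xi'=(-1)^Iw\,y_{p-\nu},\qquad
\alpha=\frac{a}{C_{\nu-1}},\qquad\beta=\frac{C_\nu}{a},\qquad
\zeta=\frac{\xi}{\alpha}+\frac{\xi'}{\beta}.
\]
Then $\alpha,\beta\in\mm$, $\alpha\beta=-\tau/\nu$, and
$\Phi=-\alpha^{-1}-\beta^{-1}$. We have
\[
\overline x_\nu=\sum_bb^\nu X^I(bX+Y)^J=-X^{p-2},\qquad
\overline y_{p-\nu}=\sum_cc^{p-\nu}(X+cY)^IY^J=-Y^{p-2},
\]
and $wY^{p-2}=(-1)^\nu X^{p-2}$. So both $\xi$ and $\xi'$ reduce to $X^{p-2}$.
Since $wt^{-1}$ and $tw$ act in the same way on $\Pi$, lemma~\ref{fourier} gives
\begin{equation}\label{edge}
(-1)^Iw\,x_I\equiv\alpha\,t\xi',\qquad y_J\equiv-\beta\,t\xi.
\end{equation}
We prove the following two equations.
\begin{align}
U\zeta&=-\xi+o(1),\label{first}\\
\zeta&=(U-\Phi)\xi+\nu\alpha(U-t)\zeta+o(1).\label{second}
\end{align}

\begin{proof}[Proof of equation~\eqref{first}]
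For $(i,j)=(I,J)$ the constant in lemma~\ref{beta} is
$(-1)^J\nu^{-1}\binom{p-1}{\nu}^{-1}$, which equals $\nu^{-1}$ in $\FF_p$. Hence
$\tau S_J\eta\equiv(\tau/\nu)\xi=-\alpha\beta\xi$. On the other hand $J\ge1$, so
lemma~\ref{carry} and \eqref{edge} give
$\tau S_J\eta\equiv U(\alpha\xi'+\beta\xi)=\alpha\beta\,U\zeta$. Now divide by
$\alpha\beta$.
\end{proof}

\begin{proof}[Proof of equation~\eqref{second}]
We compute in $\Theta/\tau\Theta$, where by \eqref{levelone} all variables may
be taken in $\FF_p$. Consider the polynomials
\[
P(b,d)=d^{p-\nu}\bigl((1+bd)^\nu-(bd)^\nu\bigr),\qquad
Q(c,d)=d^\nu\bigl((1+cd)^{p-\nu}-(cd)^{p-\nu}\bigr)-c^J.
\]
For $c\ne0$ and $z=cd$ we have
\[
(-1)^\nu P(-c,d+1/c)=c^{\nu-1}\bigl(z^\nu(1+z)^{p-\nu}-1-z^p\bigr)
=c^{2\nu-1}Q(c,d)=c^\kappa Q(c,d).
\]
By \eqref{bruhat}, $u(d)l(c)\eta=c^\kappa u(d+1/c)\,w\,u(-c)\eta$. Therefore
\[
(-1)^\nu\sum_{b\ne0}\sum_dP(b,d)\,u(d)\,w\,u(b)\eta
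=\sum_{c\ne0}\sum_dQ(c,d)\,u(d)\,l(c)\eta.
\]
The leading term of $P$ in $b$ is $\nu d^{p-1}b^I$, and $P(0,d)=d^{p-\nu}$. The
leading term of $Q$ in $c$ is $-(1+\nu d^{p-1})c^J$, and $Q(0,d)=d^\nu$. We write
each side as the sum over all $b$ or $c$, minus the term $b=0$ or $c=0$. In the
full sums only the leading terms contribute, because $x_i\equiv0$ for $i<I$ and
$y_j\equiv0$ for $j<J$. Since $\sum_dd^{p-1}u(d)=N-1$ and $u(d)w=w\,l(d)$, we
obtain
\[
(-1)^\nu\bigl(\nu(N-1)w\,x_I-w\,y_{p-\nu}\bigr)
=-\bigl(N+\nu(N-1)\bigr)y_J-x_\nu
\]
in $\Theta/\tau\Theta$. By \eqref{edge} this says that
\[
\xi'-\xi=\beta\,U\xi+\nu(U-t)(\alpha\xi'+\beta\xi)+O(\tau).
\]
Now divide by $\beta$, and use $(\xi'-\xi)/\beta=\zeta+\Phi\xi$ and
$\tau/\beta=o(1)$.
\end{proof}

Let $R=\max(1,|\Phi|)$. Equation~\eqref{second} gives
$\|\zeta\|\le\max(R,|\alpha|\,\|\zeta\|)$, so $\|\zeta\|\le R$. Using
\eqref{second} again, we get $\|\zeta-(U-\Phi)\xi\|<R$. We apply $U$ and use
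\eqref{first} to conclude that
\[
\|(U^2-\Phi U+1)\xi\|<R.
\]
If $\Phi\in\OO$, this says that $(U^2-\overline\Phi\,U+1)X^{p-2}=0$. If
$\Phi\notin\OO$, dividing by $\Phi$ and reducing gives $UX^{p-2}=0$. This proves
proposition~\ref{prop2}, and with it theorem~\ref{main}.\qed

\end{document}
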